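# Positive Lyapunov exponents and failure of synchronization for gradient diffusions

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper shows that a gradient diffusion with non-degenerate additive noise need not synchronize, which answers a question of Flandoli, Gess and Scheutzow. In every dimension $d\ge2$, any smooth mean reverting potential with bounded Hessian can be modified inside an arbitrarily small ball, by an amount bounded in terms of $d$ only, so that the top Lyapunov exponent becomes as large as we wish and distinct trajectories driven by the same Brownian motion do not merge. The same holds for the Euler scheme with decreasing steps. The proof applies the empirical measure method of Pagès and Rey to a pair of trajectories, with an explicit test function.

## 1 Introduction

We study the long time behavior of two solutions of
$$dX_t^x=-\nabla V(X_t^x)\,dt+\sqrt2\,dB_t,\qquad X_0^x=x\in\mathbb R^d,\tag{1}$$
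driven by the same $d$-dimensional Brownian motion. Any other positive noise intensity reduces to this one by rescaling $V$ and time. When $V$ is confining, each solution converges in law to the Gibbs distribution $\nu\propto e^{-V}dx$. *Weak synchronization* requires more, namely that $|X_t^x-X_t^y|\to0$ in probability for all $x,y$. Its infinitesimal counterpart is the negativity of the top Lyapunov exponent
$$\lambda_{\rm top}=\lim_{t\to\infty}t^{-1}\log\|D_xX_t^x\|.$$

Both properties are immediate when $V$ is strongly convex, and they often survive without convexity. Crauel and Flandoli [8] proved synchronization for the one-dimensional double well. Martinelli and Scoppola [19] and Tearne [21] treated multidimensional systems with small noise.

A general theory was developed by Flandoli, Gess and Scheutzow [10]. They proved $\lambda_{\rm top}<0$ for radial potentials and, under suitable assumptions, for small and for large noise. For gradient systems, they reduced weak synchronization to a local property, *weak asymptotic stability*, which follows from $\lambda_{\rm top}<0$. They left open whether this property always holds for gradient equations with additive noise. Negative exponents were later obtained for systems of stochastic partial differential equations in [11]. The question also matters for simulation. Lemaire, Pagès and Panloup [18] use the uniqueness of the invariant distribution of the pair $(X^x,X^y)$, called weak confluence, in Richardson–Romberg extrapolation.

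The examples without synchronization that we know of lie outside the class (1). In [22] the noise is degenerate, and in [7] the drift is not a gradient. Isotropic Brownian flows of potential type have a positive exponent when $d\ge5$ [1, 16], but their noise is not additive. The closest results concern reflected Brownian motion. Burdzy, Chen and Pal [6] proved that synchronization fails in a large three-dimensional torus with a ball removed. In the plane, Burdzy, Chen and Jones [5] obtained a formula for the exponent and found that it vanishes for the exterior of a disc. That observation is the starting point of our construction.

We give a negative answer to the question of [10] in every dimension $d\ge2$ (Theorem 3.1). The range of dimensions is optimal. To our knowledge, no example was known in any dimension. We do not settle the corresponding problem of [5] for reflection in planar domains.

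The first part of the paper gives a general criterion. It rests on the method that Pagès and Rey [20] developed, following Lamberton and Pagès [15], to compute invariant distributions. A Lyapunov function makes the empirical measures of one path tight, and a martingale argument shows that each limit point $\mu$ solves the generator equation $\mu(Af)=0$. No uniqueness of the invariant distribution is needed. This is essential here, because the pair always has an invariant distribution on the diagonal and we look for another one. We combine this method with Khasminskii's formula for the exponent [14] and with an argument from stochastic persistence [3, 4]. The link between the exponent and the behavior of the pair near the diagonal goes back to Baxendale and Stroock [2].

The second part constructs potentials which satisfy the criterion. The main step is to show that a soft circular obstacle in the plane, surrounded by a shallow well, stretches tangent vectors on average.

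## 2 Separation of trajectories – A general approach

### 2.1 Presentation of the framework

#### 2.1.1 Notations

Throughout, $V\in\mathcal C^\infty(\mathbb R^d)$ and $L_V=\Delta_x-\nabla V\cdot\nabla_x$. For a function $u(x,v)$ defined for $v\in\mathbb R^d\setminus\{0\}$, we set
$$\mathcal L_Vu=L_Vu-\langle\nabla^2V(x)v,\nabla_vu\rangle .$$
A function on the sphere $\mathbb S^{d-1}$ is identified with its extension that is homogeneous of degree $0$ in $v$. If $f$ is a function on $\mathbb R^d\times\mathbb S^{d-1}$, then $\mathcal L_V(\log|v|+f)$ is also homogeneous of degree $0$. The letters $c,C$ denote positive constants which may change from line to line.

#### 2.1.2 Assumptions on the potential

**Mean reversion.** We assume
$$\mathcal R_V\quad\equiv\quad K:=\sup_x\|\nabla^2V(x)\|<\infty\quad\text{and}\quad\exists\,\alpha,\beta>0,\ \forall x,\quad\langle\nabla V(x),x\rangle\ge\alpha|x|^2-\beta .$$
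Then $e^{-V}$ is integrable, and its normalization $\nu$ is the unique invariant distribution of (1).

**Expansion.** For $\lambda>0$, we introduce
$$\mathcal E_V(\lambda)\quad\equiv\quad\exists f\in\mathcal C_c^\infty(\mathbb R^d\times\mathbb S^{d-1}),\quad\int\min_{|v|=1}\mathcal L_V(\log|v|+f)(x,v)\,\nu(dx)\ge\lambda .$$

#### 2.1.3 Construction of the empirical measures

Let $E=\mathbb R^d\times\mathbb S^{d-1}\times[0,\infty)$. A point $z=(x,e,r)$ represents the pair $(x,x+re)$ when $r>0$, and a tangent direction at $x$ when $r=0$. Define the bounded continuous functions
$$H(z)=\int_0^1\nabla^2V(x+\theta re)\,d\theta,\qquad Q(z)=-\langle e,H(z)e\rangle .$$
For $f\in\mathcal C_c^\infty(E)$, let
$$Af=L_Vf-\langle He,\nabla_ef\rangle+rQ\,\partial_rf .$$

Fix $(x_0,e_0,r_0)\in E$ and write $X=X^{x_0}$. Put $v_t=(X_t^{x_0+r_0e_0}-X_t)/r_0$ if $r_0>0$, and $v_t=D_xX_t^{x_0}e_0$ if $r_0=0$. In both cases $v$ solves a linear differential equation with a bounded matrix, so it never vanishes. With $Z_t=(X_t,v_t/|v_t|,r_0|v_t|)$, this equation reads $\dot v_t=-H(Z_t)v_t$.

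We also consider steps satisfying
$$0<\gamma_n\le\frac1{2K},\qquad\gamma_n\to0,\qquad\Gamma_n=\gamma_1+\dots+\gamma_n\to\infty,\tag{2}$$
and the Euler scheme
$$\bar X_n^x=\bar X_{n-1}^x-\gamma_n\nabla V(\bar X^x_{n-1})+\sqrt{2\gamma_n}\,G_n,\qquad\bar X_0^x=x.$$
The $G_n$ are independent standard Gaussian vectors, the same for all $x$. Defining $\bar v_n$ and $\bar Z_n$ as above, we have $\bar v_n=(I-\gamma_nH(\bar Z_{n-1}))\bar v_{n-1}\ne0$.

The empirical measures are
$$\mu_T=\frac1T\int_0^T\delta_{Z_t}\,dt,\qquad\bar\mu_n=\frac1{\Gamma_n}\sum_{k=1}^n\gamma_k\delta_{\bar Z_{k-1}} .$$
Since $\frac d{dt}\log|v_t|=Q(Z_t)$, and $\log|e-\gamma He|=\gamma Q+O(\gamma^2)$ uniformly on $E$, we have
$$\frac{\log|v_T|}T=\mu_T(Q),\qquad\frac{\log|\bar v_n|}{\Gamma_n}=\bar\mu_n(Q)+o(1).\tag{3}$$

### 2.2 Preliminary results

We use two classical facts.

**Theorem 2.1.**

**A.** (Echeverria–Weiss, [9, Chapter 4, Theorem 9.17].) *Consider a stochastic differential equation on $\mathbb R^N$ with globally Lipschitz coefficients and generator $L$. A probability measure $\mu$ such that $\mu(Lf)=0$ for all $f\in\mathcal C_c^\infty(\mathbb R^N)$ is invariant.*

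**B.** (Strong law for martingales.) *If a martingale $(M_n)$ has increments with conditional variances at most $C\gamma_n$, then $M_n/\Gamma_n\to0$ a.s. If a continuous martingale satisfies $\langle M\rangle_T\le CT$, then $M_T/T\to0$ a.s.*

In point A, the cited theorem provides a stationary solution of the martingale problem, which is well posed. The discrete part of point B follows from Chow's theorem [12, Theorem 2.17] and Kronecker's lemma, because $\sum\gamma_n/\Gamma_n^2<\infty$.

### 2.3 Long time behavior

#### 2.3.1 Almost sure tightness

**Theorem 2.2.** *Assume $\mathcal R_V$. Almost surely, $(\mu_T)_{T\ge1}$ and $(\bar\mu_n)_{n\ge1}$ are tight. If $r_0>0$, then moreover*
$$\limsup_{T\to\infty}\mu_T(Q)\le0,\qquad\limsup_{n\to\infty}\bar\mu_n(Q)\le0\qquad a.s.\tag{4}$$

*Proof.* Let $\ell(x)=\sqrt{1+|x|^2}$. Since $\nabla V$ has linear growth, $\mathcal R_V$ gives, for small $\gamma$,
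$$\mathbb E\,\ell^2\big(x-\gamma\nabla V(x)+\sqrt{2\gamma}\,G_1\big)\le\ell^2(x)+\gamma\big(C-\alpha\ell^2(x)\big).$$
By concavity of the square root, the corresponding expectation of $\ell$ is at most $\ell(x)+\gamma(C-\alpha\ell(x))/2$. Summing along the scheme, we obtain
$$\ell(\bar X_n)+\frac\alpha2\sum_{k=1}^n\gamma_k\ell(\bar X_{k-1})\le C(\omega)+C\Gamma_n+M_n,$$
where $M$ is the martingale part of $\ell(\bar X_n)$. As $\ell$ is $1$-Lipschitz, the increments of $M$ have conditional variances at most $2d\gamma_n$. By Theorem 2.1 B, the left-hand side is a.s. $O(\Gamma_n)$.

In continuous time, $L_V\ell\le C-\alpha\ell$ and Itô's formula give likewise $\ell(X_T)+\alpha\int_0^T\ell(X_t)dt=O(T)$.

These bounds also hold for the solution started at $x_0+r_0e_0$. Since $r\le\ell(x)+\ell(x+re)$, tightness follows. If $r_0>0$, they also give $|v_T|=O(T)$ and $|\bar v_n|=O(\Gamma_n)$, so (4) follows from (3). ∎

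#### 2.3.2 Identification of the limit

**Theorem 2.3.** *Assume $\mathcal R_V$.*

**A.** *Almost surely, every weak limit point $\mu$ of $(\mu_T)$ as $T\to\infty$, or of $(\bar\mu_n)$, satisfies*
$$\forall f\in\mathcal C_c^\infty(E),\qquad\mu(Af)=0.\tag{5}$$

**B.** *If $\mathcal E_V(\lambda)$ holds, every probability measure $\mu$ on $E$ which satisfies (5) also satisfies*
$$\mu(Q)\ge\lambda\,\mu(r=0).\tag{6}$$

*Proof.* We begin with point A. Fix $f\in\mathcal C_c^\infty(E)$. Itô's formula and Theorem 2.1 B give $\mu_T(Af)\to0$ a.s.

For the scheme, let $\mathscr P_\gamma$ be the transition kernel of $\bar Z$ for a step $\gamma$, and let $\widetilde A_\gamma f=(\mathscr P_\gamma f-f)/\gamma$. One step sends $(e,r)$ to
$$e'=e-\gamma(He+Qe)+O(\gamma^2),\qquad r'=r\big(1+\gamma Q+O(\gamma^2)\big).$$
By Taylor's formula, $\widetilde A_\gamma f\to Af$ uniformly on compact sets. Moreover, $r'\ge r/2$ and $|x-\gamma\nabla V(x)|\ge|x|/2-C$. Hence, outside a large compact set, $Af=0$ and
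$$|\widetilde A_\gamma f|\le C\gamma^{-1}\,\mathbb P\big(\sqrt{2\gamma}\,|G_1|\ge1\big)\to0.$$
The convergence is therefore uniform on $E$. Now
$$\sum_{k=1}^n\gamma_k\widetilde A_{\gamma_k}f(\bar Z_{k-1})=f(\bar Z_n)-f(\bar Z_0)-M_n,$$
where $M$ is a martingale. Its increments have conditional variances $O(\gamma_n)$, because only the coordinate $x$ receives noise. Thus $\bar\mu_n(Af)\to0$ a.s.

It suffices to apply this to a countable family which approximates each test function in $\mathcal C^2$ norm, with supports in a common compact set. Since $Af\in\mathcal C_c(E)$, we get (5).

We turn to point B. Let $\chi$ be a smooth compactly supported function on $[0,\infty)$, equal to $1$ near $0$. For $k\in\mathcal C_c^\infty(0,\infty)$, put $h(r)=-\int_r^\infty k(y)\,dy/y$, and apply (5) to $h(r)\chi(|x|/R)$. The functions $L_V[\chi(|\cdot|/R)]$, $R\ge1$, are uniformly bounded and tend to $0$ pointwise. Letting $R\to\infty$ gives $\mu(k(r)Q)=0$. Letting $k$ increase to $\mathbf 1_{(0,\infty)}$, we find
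$$\mu(Q\mathbf 1_{r>0})=0.\tag{7}$$

Let $\mu^0$ be the restriction of $\mu$ to $\{r=0\}$. For $f\in\mathcal C_c^\infty(\mathbb R^d\times\mathbb S^{d-1})$, apply (5) to $f(x,e)\chi(r/\eta)$. The term $fQ\,(r/\eta)\chi'(r/\eta)$ is bounded and tends to $0$ pointwise as $\eta\to0$. Therefore $\mu^0(\mathcal L_Vf)=0$.

Taking $f$ independent of $e$, Theorem 2.1 A shows that the $x$-marginal of $\mu^0$ is $\mu(r=0)\,\nu$. Finally, with the function $f$ of $\mathcal E_V(\lambda)$, (7) yields
$$\mu(Q)=\mu^0(Q)=\mu^0\big(\mathcal L_V(\log|v|+f)\big)\ge\lambda\,\mu(r=0).\qquad∎$$

#### 2.3.3 Separation

**Theorem 2.4.** *Assume $\mathcal R_V$ and $\mathcal E_V(\lambda)$ for some $\lambda>0$, and let the steps satisfy (2).*

**A.** *For every $x$ and every $v\ne0$, almost surely,*
$$\liminf_{T\to\infty}\frac{\log|D_xX_T^xv|}T\ge\lambda,\qquad\liminf_{n\to\infty}\frac{\log|D_x\bar X_n^xv|}{\Gamma_n}\ge\lambda .$$
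*In particular, $\lambda_{\rm top}\ge\lambda$.*

**B.** *For every $x\ne y$, almost surely,*
$$\lim_{\eta\to0}\limsup_{T\to\infty}\frac1T\int_0^T\mathbf 1_{|X_t^x-X_t^y|\le\eta}\,dt=0,\qquad\lim_{\eta\to0}\limsup_{n\to\infty}\frac1{\Gamma_n}\sum_{k=1}^n\gamma_k\mathbf 1_{|\bar X_{k-1}^x-\bar X_{k-1}^y|\le\eta}=0.$$
*Moreover, the pair $(X^x,X^y)$ has an invariant distribution which does not charge the diagonal. Thus weak synchronization and weak confluence both fail.*

**C.** *Weak asymptotic stability fails. That is, there do not exist a non-empty open set $O$, times $t_n\to\infty$ and an event $\Omega_0$ of positive probability such that $\mathbf 1_{\Omega_0}|X_{t_n}^x-X_{t_n}^y|\to0$ in probability for all $x,y\in O$.*

*Proof.* If $r_0=0$, every limit point is carried by $\{r=0\}$. Point A then follows from tightness, (3) and (6).

If $r_0>0$, then (4) and (6) show that a.s. every limit point satisfies $\mu(r=0)=0$. Suppose that $\mu_{T_k}(r\le\eta_k)\ge c$ for some $T_k\to\infty$ and $\eta_k\to0$. A limit point of this sequence gives mass at least $c$ to each closed set $\{r\le\eta\}$, hence to $\{r=0\}$, which is impossible. The same argument applies to $\bar\mu_n$.

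Next, for $F\in\mathcal C_c^\infty(\mathbb R^{2d})$, the operator $A$ acts on $F(x,x+re)$ as the generator of the pair. By (5) and Theorem 2.1 A, the image of a limit point under $(x,e,r)\mapsto(x,x+re)$ is invariant. This proves point B.

For point C, we use Le Jan's martingale [17]. Extend $B$ to negative times and let $X_{s,t}^x$ be the solution started from $x$ at time $s$. For bounded continuous $g$, the invariance of $\nu$ shows that
$$N_t(g)=\int g(X_{-t,0}^x)\,\nu(dx)$$
is a bounded martingale for the filtration generated by the increments of $B$ on $[-t,0]$.

Let $\Pi_t$ be the law of $(X_t^x,X_t^y)$ when $(x,y)$ has law $\nu\otimes\nu$ and is independent of $B$. Then $\Pi_t(g\otimes g')=\mathbb E[N_t(g)N_t(g')]$ converges. Both marginals of $\Pi_t$ equal $\nu$, so $\Pi_t$ converges weakly to some $\Pi_\infty$. By the portmanteau theorem and Fatou's lemma,
$$\Pi_\infty(|x-y|<\eta)\le\iint\mathbb E\Big[\limsup_{T\to\infty}\frac1T\int_0^T\mathbf 1_{|X_t^x-X_t^y|\le\eta}\,dt\Big]\nu(dx)\nu(dy).$$
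By point B and dominated convergence, $\Pi_\infty$ does not charge the diagonal. Weak asymptotic stability would give $\Pi_\infty(|x-y|\le\eta)\ge\nu(O)^2\,\mathbb P(\Omega_0)$ for every $\eta>0$, a contradiction. ∎

### 2.4 Example – Dimension one

Let $d=1$ and assume $\mathcal R_V$. Then $D_xX_T^x=\exp(-\int_0^TV''(X_t^x)\,dt)$. The ergodic theorem and an integration by parts give the classical identity
$$\lambda_{\rm top}=-\nu(V'')=-\nu\big((V')^2\big)<0.$$
So $\mathcal E_V(\lambda)$ never holds on the line.

## 3 Application – Potentials with a positive exponent

Our main result is the following.

**Theorem 3.1.** *Let $d\ge2$. There is a constant $M_d$ with the following property. Let $U\in\mathcal C^\infty(\mathbb R^d)$ satisfy $\mathcal R_U$, let $\mathcal O$ be an open ball and let $\lambda>0$. Then there exists $V\in\mathcal C^\infty(\mathbb R^d)$ with*
$$V=U\ \text{ outside }\mathcal O,\qquad\|V-U\|_\infty\le M_d,$$
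*for which $\mathcal R_V$ and $\mathcal E_V(\lambda)$ hold. All the conclusions of Theorem 2.4 therefore hold for $V$. In particular, $\lambda_{\rm top}\ge\lambda$, and (1) is neither weakly asymptotically stable nor weakly synchronizing.*

**Remark 3.1.** Take $U=|x|^2/2$ and $\mathcal O$ small. Then $\nu$ is arbitrarily close to the standard Gaussian law in total variation. By the Holley–Stroock perturbation lemma [13], it satisfies a logarithmic Sobolev inequality with a constant independent of $\lambda$. Fast convergence in law thus gives no upper bound on the exponent.

**Remark 3.2.** The examples are robust. For a fixed $f$, the integral in $\mathcal E_V(\lambda)$ varies continuously when we add to $V$ a smooth function that is small in $\mathcal C_b^2$ norm. Such perturbations also preserve $\mathcal R_V$.

We first construct one obstacle in the plane. We then build a periodic potential in dimension $d$, and finally insert a rescaled copy of it in $\mathcal O$.

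### 3.1 Radial potentials in the plane

Identify $\mathbb R^2$ with $\mathbb C$. Write
$$x=e^{s+i\varphi},\qquad v=(\xi+i\zeta)e^{i\varphi},\qquad\xi+i\zeta=|v|e^{i\psi}.$$
Thus $\xi$ and $\zeta$ are the radial and tangential components of $v$. Primes denote derivatives in $s$. Let $W=W(s)$ be a radial potential, and put $P=W'$ and $\mathcal G=e^{2s}\mathcal L_W$.

**Lemma 3.1.** *Let $a=a(s)>0$ and $b=\log a$, and set*
$$u_a=\tfrac12\log(a^2\xi^2+\zeta^2),\qquad p=\frac{a^2\xi^2}{a^2\xi^2+\zeta^2}.$$
*Wherever $a$ and $W$ are smooth,*
$$\mathcal Gu_a=a^2-1-P+\Theta\,p+2\,\Xi\,p(1-p),\tag{8}$$
*where*
$$\Theta=(b-W)''-Pb'+2P+a^{-2}-a^2,\qquad\Xi=b'^2-(a^{-1}-a)^2.$$
*For a smooth function $g=g(s,\psi)$,*
$$\mathcal Gg=\partial_s^2g+\partial_\psi^2g-P\,\partial_sg+(P'-2P)\sin\psi\cos\psi\,\partial_\psi g.\tag{9}$$

*Proof.* The radial and tangential eigenvalues of $\nabla^2W$ are $e^{-2s}(P'-P)$ and $e^{-2s}P$. At fixed $v$, the derivative in $\varphi$ acts on functions of $(s,\xi,\zeta)$ as $\mathsf R=\zeta\partial_\xi-\xi\partial_\zeta=-\partial_\psi$. On such functions,
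$$\mathcal G=\partial_s^2+\mathsf R^2-P\,\partial_s-(P'-P)\,\xi\partial_\xi-P\,\zeta\partial_\zeta .$$
This gives (9), since $\zeta\partial_\zeta\psi=-\xi\partial_\xi\psi=\sin\psi\cos\psi$.

For $u_a$, we compute
$$\xi\partial_\xi u_a=p,\qquad\zeta\partial_\zeta u_a=1-p,\qquad\partial_su_a=b'p,\qquad\partial_s^2u_a=b''p+2b'^2p(1-p).$$
Also $\mathsf Ru_a=(a^2-1)\xi\zeta/(a^2\xi^2+\zeta^2)$, so that
$$\mathsf R^2u_a=(a^2-1)(1-p)+(a^{-2}-1)p-2(a^{-1}-a)^2p(1-p).$$
Adding these terms gives (8). ∎

For a function $u$ of $(s,\xi,\zeta)$, define
$$J(W,u)=\int_{\mathbb R}e^{-W}\min_\psi\mathcal Gu\;ds .$$
Since $dx=e^{2s}ds\,d\varphi$, we have $2\pi J(W,u)=\int_{\mathbb R^2}e^{-W}\min_{|v|=1}\mathcal L_Wu\,dx$.

**Remark 3.3.** The following formal computation motivates the construction and is not used in the proofs. For a reflecting unit disc, $e^{-W}=\mathbf 1_{s>0}$. The choice $a=\tanh s$ gives $\Theta=\Xi=0$ for $s>0$. In $J$, the term $-P$ contributes $1$ and the term $a^2-1$ contributes $-1$, in agreement with [5]. We tip this balance with a shallow well, and we soften the wall in a way that preserves $\Theta=\Xi=0$.

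### 3.2 An expanding obstacle

**Proposition 3.1.** *There exist a radial $W\in\mathcal C_c^\infty(\mathbb R^2)$, constant near the origin, and a smooth function $f(s,\psi)$, vanishing for large $|s|$, such that $J(W,\log|v|+f)>0$.*

*Proof.* Fix smooth probability densities $m$ and $m_0$ with supports in $(3,4)$ and $(1/20,1/10)$ respectively. Put $k(s)=\int_s^\infty m$ and $\rho=e^{-2s}$. Let $\varepsilon\in(0,1/4]$ and $\delta\in(0,1/40]$. In Steps 1 to 3, constants do not depend on $\varepsilon$ or $\delta$.

**Step 1. The potential and the norm.** Define
$$a(s)=\tanh(\delta+|s-\delta|),\qquad P(s)=\frac{e^{2s}}{a(s)}\times\begin{cases}\varepsilon k(s),&s>\delta,\\-D,&s<\delta,\end{cases}$$
where $D=2(1-\tanh\delta)^2-\varepsilon\in[1,2]$. Set $W(s)=-\int_s^\infty P$ and $w=e^{-W}$.

At $s=\delta$, the function $b'$ jumps by $2(1-a^2)/a$. Since $e^{2\delta}=(1+a)/(1-a)$ at this point, $P$ jumps by
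$$(D+\varepsilon)e^{2\delta}/a=2(1-a^2)/a.$$
The two jumps agree. Hence
$$(b-W)'\ \text{ is Lipschitz near }\delta.\tag{10}$$

For $s\ne\delta$ we have $|a'|=1-a^2$. This gives $\Xi=0$ and $b''=a^2-a^{-2}$, and therefore
$$\Theta=-P'-Pb'+2P=-\frac{e^{2s}}a\big(aPe^{-2s}\big)'=\varepsilon\,m\,\frac{e^{2s}}a .$$
By (8),
$$\mathcal Gu_a=a^2-1-P+\varepsilon\,m\,e^{2s}\,p/a,\qquad s\ne\delta.\tag{11}$$

**Step 2. Correction of the angular dependence.** On the support of $m$ we have $a=(1-\rho)/(1+\rho)$. The expansion of the Poisson kernel reads
$$a(1-p)+\frac pa=\frac a{a^2\cos^2\psi+\sin^2\psi}=1+2\sum_{j\ge1}\rho^j\cos2j\psi .$$
Solving for $p/a$, we find
$$m\,e^{2s}\,\frac pa=\frac m2(e^{2s}+1)+\sum_{j\ge1}c_j\cos2j\psi,\qquad c_j=\frac m2(1+\rho)^2\rho^{j-2}.\tag{12}$$

We move the first two modes close to the wall, where they cost less. For $j=1,2$, set
$$\tilde c_j=\Big(\int c_j\rho^j\,ds\Big)\rho^{-j}m_0,\qquad g_j(s)=\frac1{2j}\int_{-\infty}^s\sinh\big(2j(s-y)\big)\,(\tilde c_j-c_j)(y)\,dy .$$
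Then $g_j''-4j^2g_j=\tilde c_j-c_j$, and $g_j=0$ for $s\le1/20$. Since $\int(\tilde c_j-c_j)\rho^j\,ds=0$, the function $g_j$ is a multiple of $e^{-2js}$ for $s\ge4$. Define
$$g=g_1\cos2\psi+g_2\cos4\psi,\qquad u=u_a+\varepsilon g.$$

On $[1/20,\infty)$ we have $|P|+|P'|\le C\varepsilon\,\mathbf 1_{[1/20,4]}$. By (9), (11) and (12),
$$\min_\psi\mathcal Gu\ge a^2-1-P+\varepsilon\Big[\frac m2(e^{2s}+1)-S\Big]-C\varepsilon^2\,\mathbf 1_{[1/20,4]},\tag{13}$$
where $S=\tilde c_1+\tilde c_2+\sum_{j\ge3}c_j$.

On the support of $m$ we have $\rho<1/400$, hence $(1+\rho)^2/2<0.51$. On the support of $m_0$ we have $\rho^{-j}\le e^{j/5}$. Consequently,
$$\int S\,ds\le0.51\Big(e^{1/5}+\frac{e^{2/5}}{400^2}+\frac1{399}\Big)<\frac23 .\tag{14}$$

**Step 3. Positivity of the integral.** Write $I=\int m\,e^{2s}ds$. For $s>\delta$ we have $w=e^{\varepsilon\Phi}$, where
$$\Phi(s)=\int_s^\infty k(y)e^{2y}\coth y\,dy,\qquad0\le\Phi(s)\le C+\log^+(1/s).$$
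In particular, $w=1+O(\varepsilon)$ on $[1/20,4]$. Also $-\int Pw\,ds=1-w(-\infty)$. Thus (13) and (14) give
$$J(W,u)\ge1-w(-\infty)-\int_{\mathbb R}(1-a^2)w\,ds+\varepsilon\Big(\frac{I+1}2-\frac23\Big)-C\varepsilon^2.\tag{15}$$

We split the integral at $\delta$. By Fubini's theorem,
$$\int_0^\infty(1-\tanh^2s)\,\Phi(s)\,ds=\int_0^\infty k(y)e^{2y}dy=\frac{I-1}2 .$$
We have $e^{\varepsilon\Phi}\le1+\varepsilon\Phi+\varepsilon^2\Phi^2e^{\Phi/4}$, and $\Phi^2e^{\Phi/4}$ is integrable on $(0,\infty)$. Hence
$$\int_\delta^\infty(1-a^2)w\,ds\le1+\varepsilon\,\frac{I-1}2+C\varepsilon^2.\tag{16}$$

For $s<\delta$, put $y=2\delta-s>\delta$, so that $a=\tanh y$. Since $D\ge1$,
$$-P\ge e^{-2y}/y\ge(1/y-2)_+.$$
Integrating, and using $w(\delta)\le C\delta^{-1/4}$, we get
$$w(s)\le e^2\,w(\delta)\,\frac\delta{y\wedge1}\le\frac{C\delta^{3/4}}{y\wedge1}.$$
It follows that
$$w(-\infty)+\int_{-\infty}^\delta(1-a^2)w\,ds\le C\delta^{3/4}\log(1/\delta).\tag{17}$$

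Inserting (16) and (17) in (15), the terms in $I$ cancel and we obtain
$$J(W,u)\ge\frac\varepsilon3-C\varepsilon^2-C\delta^{3/4}\log(1/\delta).$$
We fix $\varepsilon$, and then $\delta$, so that the right-hand side is positive.

**Step 4. Smoothing and truncation.** So far, $J$ has been computed from the pointwise expression for $s\ne\delta$. We now check that the corner at $\delta$ contributes nothing.

Let $\chi\in\mathcal C_c^\infty(0,1/20)$ equal $1$ near $\delta$, and let $(\vartheta_\eta)$ be compactly supported mollifiers. The functions
$$b_\eta=b+\chi\,(b*\vartheta_\eta-b),\qquad W_\eta=W+\chi\,(W*\vartheta_\eta-W)$$
are smooth. They and their first derivatives are bounded uniformly in small $\eta$. By (10), so is $(b_\eta-W_\eta)''$. As $\eta\to0$, all these functions converge to their unsmoothed counterparts for $s\ne\delta$.

On the support of $\chi$ we have $g=0$, and second derivatives enter (8) only through $(b-W)''$. By dominated convergence, $J$ stays positive when we replace $(b,W)$ by $(b_\eta,W_\eta)$ with $\eta$ small. We make this replacement.

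Finally, $b$, $P$, $g$ and their derivatives of order at most two are $O(e^{-2|s|})$. Multiply $b$, $P$ and $g$ by $\chi_0(s/R)$, where $\chi_0\in\mathcal C_c^\infty(\mathbb R)$ equals $1$ near $0$, and redefine $a=e^b$ and $W=-\int_s^\infty P$. By (8) and (9), the integrand of $J$ is $O(e^{-2|s|})$ uniformly in $R\ge1$, and it converges pointwise as $R\to\infty$. So $J>0$ for large $R$.

The resulting $W$ vanishes for $s\ge4$ and is constant near $s=-\infty$. Moreover, $u=\log|v|$ for large $|s|$. ∎

A correction depending only on $x$ turns this integral inequality into a pointwise one.

**Lemma 3.2.** *Let $\mathcal D$ be an open disc centered at the origin. There exist $W,\kappa\in\mathcal C_c^\infty(\mathcal D)$ and $f\in\mathcal C_c^\infty(\mathcal D\times\mathbb S^1)$ such that $\kappa\ge0$, $\kappa$ is a positive constant on a disc containing the support of $W$, and*
$$\mathcal L_W(\log|v|+f)(x,v)\ge\kappa(x)\qquad\text{for all }x\text{ and all }v\neq0.\tag{18}$$

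*Proof.* Take $W$ and $f$ from Proposition 3.1. The function $F=\min_{|v|=1}\mathcal L_W(\log|v|+f)$ is continuous and radial, with compact support in $\mathbb R^2\setminus\{0\}$, and $\int Fe^{-W}dx>0$.

By mollifying $F$ and subtracting a small multiple of a cutoff, we obtain a radial $F_1\in\mathcal C_c^\infty(\mathbb R^2)$, constant near the origin, with $F_1\le F$ and $\int F_1e^{-W}dx>0$. Choose a radial $\kappa\ge0$ in $\mathcal C_c^\infty(\mathbb R^2)$, equal to a positive constant on a centered disc containing the support of $W$, with $\int(\kappa-F_1)e^{-W}dx=0$.

Viewing radial functions as functions of $r=|x|$, define $h$ by
$$\frac{dh}{dr}=\frac{e^{W(r)}}r\int_0^r(\kappa-F_1)(y)\,e^{-W(y)}\,y\,dy,\qquad h=0\text{ for large }r.$$
This is possible because the integral vanishes for large $r$. Near the origin, $h$ is an affine function of $|x|^2$. Hence $h\in\mathcal C_c^\infty(\mathbb R^2)$ and $L_Wh=\kappa-F_1$. Replacing $f$ by $f+h$ gives (18).

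The inequality is preserved when $W$, $f$, $\kappa$ are replaced by $W(x/\tau)$, $f(x/\tau,v)$, $\tau^{-2}\kappa(x/\tau)$. For small $\tau$, the supports lie in $\mathcal D$. ∎

### 3.3 A periodic potential in every dimension

A planar obstacle defines a cylinder in higher dimension, which acts on only two coordinates of $v$. We therefore use several disjoint cylinders in $\mathbb T^d=\mathbb R^d/\mathbb Z^d$.

**Proposition 3.2.** *Let $d\ge2$. There exist $V_0\in\mathcal C^\infty(\mathbb T^d)$, $f_0\in\mathcal C^\infty(\mathbb T^d\times\mathbb S^{d-1})$ and $\lambda_0>0$ such that*
$$\mathcal L_{V_0}(\log|v|+f_0)\ge\lambda_0\qquad\text{everywhere}.$$

*Proof.* Apply Lemma 3.2 with a disc $\mathcal D$ of radius $1/(4d)$, regarded as a subset of $\mathbb T^2$, and write $u=\log|v|+f$. For $j=2,\dots,d$, put
$$x^{(j)}=(x_1-j/d,\,x_j),\qquad v^{(j)}=(v_1,v_j),\qquad y_j=|v^{(j)}|^2/|v|^2.$$
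The cylinders $\{x^{(j)}\in\mathcal D\}$ are disjoint, because their ranges of $x_1$ are disjoint. Note also that $\sum_jy_j\ge1$. Define
$$W_j=W(x^{(j)}),\qquad\kappa_j=\kappa(x^{(j)}),\qquad V_0=\sum_jW_j,$$
$$f_j=\tfrac12\log\Big(1+y_j\big(e^{2f(x^{(j)},v^{(j)})}-1\big)\Big),$$
with $f_j=0$ when $v^{(j)}=0$. The function $f_j$ vanishes outside the $j$-th cylinder. Since $y_j$ vanishes quadratically at $v^{(j)}=0$, the function $f_j$, its derivatives in $x$ and its first derivatives in $v$ are all continuous.

In the $j$-th cylinder, $V_0=W_j$. There, for $v^{(j)}\neq0$,
$$\log|v|+f_j=\tfrac12\log\big(e^{2u(x^{(j)},v^{(j)})}+N\big),\qquad N=|v|^2-|v^{(j)}|^2.$$
The operator $\mathcal L_{W_j}$ treats $N$ as a constant. The right-hand side is a convex increasing function of $u$, with derivative
$$\frac{y_je^{2f}}{1-y_j+y_je^{2f}}\ge cy_j.$$
By the chain rule and (18), and by continuity where $v^{(j)}=0$,
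$$\mathcal L_{V_0}\Big(\log|v|+\sum_jf_j\Big)\ge c\sum_j\kappa_jy_j.\tag{19}$$
Outside the cylinders, both sides vanish.

It remains to spread this gain over the torus. Let $\bar\kappa_j>0$ be the mean of $\kappa_j$ under the probability measure proportional to $e^{-V_0}dx$. The equation $L_{V_0}h_j=\bar\kappa_j-\kappa_j$ has a smooth solution on $\mathbb T^d$, because its right-hand side is centered. Then
$$\mathcal L_{V_0}(h_jy_j)=(\bar\kappa_j-\kappa_j)y_j-h_j\sum_i\langle\nabla^2W_i\,v,\nabla_vy_j\rangle .$$

For $|v|=1$, we have $\partial_{v_l}y_j=2v_l(\mathbf 1_{l\in\{1,j\}}-y_j)$, so $|\partial_{v_l}y_j|\le2|v_l|$. The matrix $\nabla^2W_i$ involves only the coordinates $1$ and $i$, and $\kappa_i$ is a positive constant on its support. Hence
$$|\langle\nabla^2W_i\,v,\nabla_vy_j\rangle|\le2\|\nabla^2W_i\|\,y_i\le C\kappa_iy_i .$$
Summing over $j$, we obtain
$$\mathcal L_{V_0}\Big(\sum_jh_jy_j\Big)\ge\min_j\bar\kappa_j-C\sum_j\kappa_jy_j.\tag{20}$$

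With the constants of (19) and (20), set $\tilde f=\sum_j\big(f_j+(c/C)h_jy_j\big)$. Then
$$\mathcal L_{V_0}(\log|v|+\tilde f)\ge(c/C)\min_j\bar\kappa_j=:2\lambda_0.$$

Mollifying by translations in $x$ and rotations in $v$ approximates $\tilde f$ uniformly, together with its first two derivatives in $x$ and its first derivatives in $v$. These are the only derivatives in $\mathcal L_{V_0}$. A close enough approximation is the required $f_0$. ∎

### 3.4 Proof of Theorem 3.1

We define $V$ and check the two assumptions of Theorem 2.4. Take $V_0$, $f_0$, $\lambda_0$ from Proposition 3.2, extend the functions periodically to $\mathbb R^d$, and set $M_d=\|V_0\|_\infty$.

**Step 1. Localization.** Write $\mathcal O=\{|x-x_*|<2R\}$ and let $0<\tau<\min(1,R)$. Choose a smooth $\chi_\tau$ with values in $[0,1]$, equal to $1$ for $|x-x_*|\le R$ and to $0$ for $|x-x_*|\ge R+\tau$, with $|\nabla\chi_\tau|\le C\tau^{-1}$ and $\|\nabla^2\chi_\tau\|\le C\tau^{-2}$. Define
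$$V(x)=U(x)+\chi_\tau(x)V_0(x/\tau),\qquad f(x,v)=\chi_\tau(x)f_0(x/\tau,v).$$
Then $V=U$ outside $\mathcal O$, and $\|V-U\|_\infty\le M_d$.

**Step 2. Mean reversion.** The function $V-U$ is smooth with compact support. So $\mathcal R_U$ implies $\mathcal R_V$, after changing $K$ and $\beta$.

**Step 3. Expansion.** With constants independent of $\tau$,
$$\min_{|v|=1}\mathcal L_V(\log|v|+f)\ge\begin{cases}\lambda_0\tau^{-2}-C\tau^{-1},&|x-x_*|<R,\\-C\tau^{-2},&R\le|x-x_*|\le R+\tau,\\-C,&|x-x_*|>R+\tau .\end{cases}$$
In the first region, Proposition 3.2 applies after rescaling, and the terms containing $\nabla U$ and $\nabla^2U$ are $O(\tau^{-1})$ and $O(1)$. In the second, derivatives in $x$ of order $l\le2$ of $V$ and $f$ are $O(\tau^{-l})$, while $\nabla_vf$ is bounded. In the third, $V=U$ and $f=0$.

The ratio of $\nu$ to the Gibbs distribution of $U$ lies between $e^{-2M_d}$ and $e^{2M_d}$. So the first region has $\nu$-measure at least $c$, and the second has $\nu$-measure at most $C\tau$. Therefore
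$$\int\min_{|v|=1}\mathcal L_V(\log|v|+f)\,d\nu\ge c\lambda_0\tau^{-2}-C\tau^{-1}.$$

**Step 4. Conclusion.** For $\tau$ small enough, the right-hand side exceeds $\lambda$. Then $\mathcal E_V(\lambda)$ holds and Theorem 2.4 applies. ∎
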